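\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{parskip}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\core}{\mathrm{core}}
\newcommand{\RG}{\mathrm{RG}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\pihat}{\widehat{\pi}}
\newcommand{\muhat}{\widehat{\mu}}

\title{Aligning Multiple Inhomogeneous Random Graphs:\\ A Short Proof of Exact Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

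\begin{abstract}
Ameen and Hajek gave a condition under which $m$ correlated inhomogeneous random graphs can be aligned exactly, by matching each pair with the $k$-core estimator and composing the partial matchings. We give a short, self-contained proof of their theorem, for the same algorithm and the same values of $k$. It consists of three union bounds. One of them establishes the correctness of the $k$-core estimator, which earlier proofs quote from the literature. No estimate on the size of a $k$-core is needed. The proof works under weaker hypotheses and lets the subsampling probability tend to zero. As a consequence, a recent converse for Erd\H{o}s--R\'enyi graphs is tight in that regime whenever the edge density is polynomially small.
\end{abstract}

\tableofcontents

\section{Introduction}

A single population is often recorded in several networks, each of which sees only some of the links and uses its own names for the nodes. Examples include the users of different social platforms~\cite{NS09} and the proteins of related species~\cite{SXB08}. Graph alignment asks us to recover the correspondence between the names from the edges alone.

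With three or more graphs, a node that cannot be identified between two of them may still be identified by way of a third. Ameen and Hajek~\cite{AH24} turned this observation into an algorithm. Their main theorem is a sufficient condition for it to recover the whole correspondence, and the condition is sharp for Erd\H{o}s--R\'enyi (ER) graphs of logarithmic degree. The subject of this paper is a simpler proof of that theorem.

\subsection{Related Work}

For two ER graphs in the subsampling model of Pedarsani and Grossglauser~\cite{PG11}, the exact recovery threshold was found by Cullina and Kiyavash~\cite{CK17}. Cullina, Kiyavash, Mittal and Poor~\cite{CKMP19} introduced the $k$-core estimator and proved that the partial matching it returns contains no errors. They take a union bound over the incorrect part of a matching, and bound each term with generating functions for a decomposition into paths and cycles. The result was extended to block models by Gaudio, R\'acz and Sridhar~\cite{GRS22}, and to inhomogeneous graphs by R\'acz and Sridhar~\cite{RS23}, who split the dependent summands into classes and bound exponential moments. Recently, Vassaux~\cite{Vas26} reduced partial and almost exact alignment to the question of how well the union graph can overlap a relabeled copy of itself. His guarantees allow $o(n)$ errors.

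Closest to this paper are the two existing analyses of transitive closure. Ameen and Hajek~\cite{AH24} quote the correctness of the $k$-core estimator from~\cite{RS23}. They then show that nodes of large degree belong to the $k$-core, by concentrating the number of low-degree nodes and running an expansion procedure of \L uczak~\cite{Luc91}. Finally, they compare the cuts of the set of $m$ graphs through a stochastic ordering and estimate the worst one. R\'acz and Zhang~\cite{RZ24} independently obtained the threshold for block models with two balanced communities. They also build on the correctness of the $k$-core estimator, and they bound the intersections of the sets left unmatched by different pairs of graphs. Converse bounds for a wider range of ER parameters appear in~\cite{AH26}.

\subsection{Contributions}

The algorithm is that of~\cite{AH24}, and so is the plan of passing from cuts to degrees to $k$-cores. We replace the three technical parts of the analysis.

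\begin{enumerate}
\item \emph{Large degree implies membership in the $k$-core} (Lemma~\ref{lem:core}). We show that the nodes of large degree already induce a graph of minimum degree at least $k$. This only requires looking at a fixed number of neighbors of one node. It replaces the concentration estimates, the \L uczak expansion and the bound on the size of the core. The underlying principle, that low-degree nodes do not cluster, is familiar from work on Hamilton cycles~\cite{Bol84}.

\item \emph{The $k$-core estimator makes no errors} (Lemma~\ref{lem:rigid}). We keep the union bound of~\cite{CKMP19}, but we only count disjoint pairs of edges in a single graph, as in the disjointness lemma of Erd\H{o}s and Tetali~\cite{ET90}. No generating function is needed. The property we prove can be viewed as a zero-error counterpart of small self-overlap~\cite{Vas26}.

\item \emph{Every cut is crossed} (Lemma~\ref{lem:cut}). We count an edge once if it is seen on both sides of a cut, where~\cite{AH24} counts it once for each pair of graphs that sees it. The count is then a sum of independent indicators, and one tail bound handles all cuts.
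\end{enumerate}

The proof of the theorem uses no outside results.

\section{Model}

Let $\bfP=(p_{uv})$ be a symmetric $n\times n$ matrix with entries in $[0,1]$ and zero diagonal. We write $G\sim\RG(n,\bfP)$ for the \emph{inhomogeneous random graph} on $[n]$ in which the pairs $\{u,v\}$ are edges independently, with probabilities $p_{uv}$. Given $G$, form $G_1',\dots,G_m'$ by keeping each edge of $G$ in each $G_i'$ independently with probability $s\in(0,1]$. Let $\pi^*_{11}$ be the identity, and let $\pi^*_{12},\dots,\pi^*_{1m}$ be independent uniform permutations of $[n]$. We observe $G_1,\dots,G_m$, where $G_i$ is $G_i'$ with each node $v$ renamed $\pi^*_{1i}(v)$. An estimator achieves \emph{exact recovery} if it returns $(\pi^*_{12},\dots,\pi^*_{1m})$ with high probability (whp), that is, with probability $1-o(1)$ as $n\to\infty$. The number $m\ge2$ is fixed, while $\bfP$ and $s$ may depend on $n$.

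\paragraph{Notation} Put
\[
d_v=\sum_{u}p_{uv},\qquad p_{\max}=\max_{u,v}p_{uv},\qquad \theta=s\big(1-(1-s)^{m-1}\big).
\]
Bernoulli's inequality gives $s^2\le\theta\le(m-1)s^2$. A map $\pi$ on $[n]$ acts on pairs by $\pi(\{u,v\})=\{\pi(u),\pi(v)\}$. For graphs $H,H'$ on $[n]$ and a permutation $\pi$, the graph $H\wedge_\pi H'$ consists of the edges $f$ of $H$ for which $\pi(f)$ is an edge of $H'$. The subscript is dropped when $\pi$ is the identity. The $k$-core, $\core_k(H)$, is the union of all node sets that induce a subgraph of minimum degree at least $k$. It is itself such a set (possibly empty), and it can only grow when edges are added.

\section{Main Results and Algorithm}

\subsection{Exact recovery threshold}

\begin{theorem}\label{thm:main}
Fix $\alpha>0$, $\eta>0$ and an integer $k\ge 6/\eta$. Suppose that $s\,p_{\max}=o(n^{-1/2-\eta})$ and
\begin{equation}\label{eq:cond}
\sum_{v=1}^n e^{-\theta d_v}=o(n^{-\alpha}).
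\end{equation}
Then the output of Algorithm~\ref{alg:match} satisfies
\[
\PP\big(\pihat_{12}=\pi^*_{12},\dots,\pihat_{1m}=\pi^*_{1m}\big)=1-o(1).
\]
\end{theorem}

This statement compares with~\cite{AH24} as follows.
\begin{itemize}
\item Theorem~1 of~\cite{AH24} assumes~\eqref{eq:cond} and $p_{\max}=o(n^{\alpha/2-\eps-1})$, for some $\alpha\in(0,1]$ and $\eps>0$. It is the special case $\eta=(1-\alpha)/2+\eps$. The requirement $k\ge6/\eta$ then reads $k\ge 12/(1-\alpha+2\eps)$, which is the range used there.
\item Here the density condition is not tied to $\alpha$, and $s$ may tend to zero.
\item As noted in~\cite{AH24}, the largest term may be left out of~\eqref{eq:cond}. Remark~\ref{rem:one} derives this from our proof.
\end{itemize}

The freedom in $s$ has a consequence for ER graphs.

\begin{corollary}[Correlated ER graphs]\label{cor:er}
Fix $\delta,\eps>0$, and let $p_{uv}=p\le n^{-\delta}$ for all $u\neq v$. If $np\theta\ge(1+\eps)\log n$, then exact recovery is possible.
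\end{corollary}

Ameen and Hajek~\cite[Corollary~VI.4]{AH26} show that exact recovery is impossible if $ps=o(1)$ and $(m-1)nps^2(1-\sqrt p)^2\le(1-\eps)\log n$. Their Open Problem~2 asks whether this is tight beyond the regime $p=\Theta(\log n/n)$. Since $\theta\sim(m-1)s^2$ as $s\to0$, Corollary~\ref{cor:er} shows that it is tight whenever $s\to0$ and $p\le n^{-\delta}$.

\subsection{Estimation algorithm}

Algorithm~\ref{alg:match} is the algorithm of~\cite{AH24}. It uses neither $\bfP$ nor $s$, and ties in either step may be broken arbitrarily.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Pairwise $k$-core matching followed by transitive closure~\cite{AH24}}\label{alg:match}
\KwIn{graphs $G_1,\dots,G_m$ on $[n]$ and an integer $k$}
\textbf{Step 1.} For each $i<j$, choose a permutation $\pi$ that maximizes $|\core_k(G_i\wedge_\pi G_j)|$. Let $\muhat_{ij}$ be the restriction of $\pi$ to this core, and let $\muhat_{ji}=\muhat_{ij}^{-1}$.\;
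\textbf{Step 2.} For each node $v$ and each $j\ge2$, look for indices $1=i_0,i_1,\dots,i_h=j$ such that $\muhat_{i_{h-1}i_h}\circ\dots\circ\muhat_{i_0i_1}(v)$ is defined. If they exist, let $\pihat_{1j}(v)$ be this value.\;
\KwOut{$\pihat_{12},\dots,\pihat_{1m}$}
\end{algorithm}

\section[Preliminaries: Two Facts about k-cores]{Preliminaries: Two Facts about $k$-cores}

Both lemmas of this section concern a single random graph. We need one tail bound, which is also used in~\cite{RS23}. If $X$ is a sum of independent indicators with means $x_i$, and $0<c<1$, then Markov's inequality applied to $(1-c)^X$ gives
\begin{equation}\label{eq:tail}
\PP(X\le L)\le(1-c)^{-L}\prod_i(1-cx_i)\le(1-c)^{-L}e^{-c\,\EE X}.
\end{equation}

\subsection[On nodes of large degree]{On nodes of large degree}

\begin{lemma}\label{lem:core}
Fix $\gamma>0$ and $k\ge1$, and put $r=\lceil4/\gamma\rceil$ and $K=k+r$. Let $H$ be an inhomogeneous random graph on $[n]$ in which every expected degree is at least $\gamma\log n$. Then whp every node of degree at least $K$ belongs to $\core_k(H)$.
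\end{lemma}

\begin{proof}
Call a node \emph{heavy} if its degree is at least $K$. It suffices to show that whp every heavy node has at least $k$ heavy neighbors.

Fix $v$ and condition on the edges at $v$. If $v$ is heavy, let $A$ consist of its $K$ smallest neighbors. For $u\in A$, let $Y_u$ be the number of neighbors of $u$ outside $A\cup\{v\}$. These $K$ variables depend on disjoint sets of pairs, none containing $v$, so they are conditionally independent. Each has mean at least $\gamma\log n-K$, so~\eqref{eq:tail} with $c=1/2$ gives $\PP(Y_u<K)=O(n^{-\gamma/2})$.

If $v$ has fewer than $k$ heavy neighbors, then $Y_u<K$ for at least $r$ nodes $u\in A$. This has conditional probability at most $\binom Kr\,O(n^{-\gamma/2})^r=O(n^{-2})$, uniformly in $v$ and $A$. Now sum over $v$.
\end{proof}

\subsection{On the overlap of a graph with itself}

\begin{definition}
A graph $H$ on $[n]$ is \emph{$k$-rigid} if every permutation $\pi$ of $[n]$ fixes every node of $\core_k(H\wedge_\pi H)$.
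\end{definition}

\begin{lemma}\label{lem:rigid}
Fix $\eta>0$ and an integer $k\ge6/\eta$. Let $H$ be an inhomogeneous random graph on $[n]$ whose edge probabilities are at most $q$, where $1/n\le q=o(n^{-1/2-\eta})$. Then whp $H$ is $k$-rigid.
\end{lemma}

\begin{proof}
Suppose that $\pi$ moves exactly $t\ge1$ nodes of $C=\core_k(H\wedge_\pi H)$, and let $D$ be the set of these nodes. Let $\sigma:[n]\to[n]$ be the map that equals $\pi$ on $D$ and the identity elsewhere, so that $\sigma=\pi$ on $C$. At least $kt/2$ edges $f\subseteq C$ of $H\wedge_\pi H$ meet $D$. For each of them, the set $S_f=\{f,\sigma(f)\}$ is contained in $E(H)$. Among these sets, $S_f$ can intersect only those indexed by $f$, $\pi(f)$ and $\pi^{-1}(f)$. Choosing greedily, we find
\begin{equation}\label{eq:witness}
\text{$\ell=\lceil kt/6\rceil$ pairs $f$ meeting $D$ whose sets $S_f$ are disjoint and contained in $E(H)$.}
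\end{equation}

Now fix any map $\sigma:[n]\to[n]$ whose set $D$ of moved nodes has size $t$. There are at most $n^{2t}$ such maps. At most $tn$ pairs $f$ meet $D$, and $\PP(S_f\subseteq E(H))\le q^2$ unless $\sigma(f)=f$. In that case $f=\{u,\sigma(u)\}$ for some $u\in D$, and the probability is at most $q$. Therefore
\[
\sum_{f:\,f\cap D\ne\emptyset}\PP\big(S_f\subseteq E(H)\big)\le tnq^2+tq\le2tnq^2 .
\]
Disjoint sets $S_f$ give independent events. Summing over all sets of $\ell$ pairs, we see that~\eqref{eq:witness} holds for this $\sigma$ with probability at most
\[
\frac{(2tnq^2)^\ell}{\ell!}\le\Big(\frac{2e\,tnq^2}{\ell}\Big)^{\ell}\le\rho^{\ell},
\qquad\text{where }\rho=\frac{12e\,nq^2}{k}=o(n^{-2\eta}).
\]
Since $\ell\ge t/\eta$ and $\rho\le1$ for large $n$, the probability that $H$ is not $k$-rigid is at most $\sum_{t\ge1}(n^2\rho^{1/\eta})^t=o(1)$.
\end{proof}

\section{Proofs for Main Results}

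\subsection{Analysis of Algorithm~\ref{alg:match}}

Assume the hypotheses of Theorem~\ref{thm:main}. Keeping a single term of~\eqref{eq:cond} shows that, for large $n$,
\begin{equation}\label{eq:mindeg}
\theta d_v\ge\alpha\log n\qquad\text{for every }v.
\end{equation}
Renaming the nodes of each input graph only renames the possible outputs of the algorithm. We may therefore assume that $G_i=G_i'$ and that every $\pi^*_{1i}$ is the identity. Write $C_{ij}=\core_k(G_i\wedge G_j)$.

\subsubsection{Step 1: the pairwise matchings}

\begin{lemma}\label{lem:pair}
Whp, for all $i\ne j$, the map $\muhat_{ij}$ is the identity on $C_{ij}$ and is undefined elsewhere.
\end{lemma}

\begin{proof}
The union $W$ of $G_1,\dots,G_m$ is an inhomogeneous random graph with edge probabilities at most $q=ms\,p_{\max}$, and $nq\ge\theta d_1\ge1$ by~\eqref{eq:mindeg}. By Lemma~\ref{lem:rigid}, whp $W$ is $k$-rigid.

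On this event, take any permutation $\pi$ and let $C=\core_k(G_i\wedge_\pi G_j)$. As $G_i\wedge_\pi G_j$ is a subgraph of $W\wedge_\pi W$, the permutation $\pi$ fixes $C$ pointwise. So $G_i\wedge_\pi G_j$ and $G_i\wedge G_j$ have the same edges inside $C$, and hence $C\subseteq C_{ij}$. The identity permutation attains $C=C_{ij}$, so every maximizer does too.
\end{proof}

\subsubsection{Step 2: transitive closure}

A \emph{cut} is a nonempty proper subset $U$ of $[m]$. An edge \emph{crosses} $U$ if it lies in $G_i\wedge G_j$ for some $i\in U$ and $j\notin U$. The following lemma is the only place where the full strength of~\eqref{eq:cond} is needed. It is proved in Section~\ref{sec:cut}.

\begin{lemma}\label{lem:cut}
Fix $L\ge1$. Whp, for every node $v$ and every cut $U$, at least $L$ edges at $v$ cross $U$.
\end{lemma}

\subsection{Combining the steps: Proof of Theorem~\ref{thm:main}}

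Each $G_i\wedge G_j$ with $i\neq j$ has law $\RG(n,s^2\bfP)$. By~\eqref{eq:mindeg}, its expected degrees satisfy
\[
s^2d_v\ge\frac{\theta d_v}{m-1}\ge\gamma\log n,\qquad\text{where }\gamma=\frac{\alpha}{m-1}.
\]
Let $K$ be the constant of Lemma~\ref{lem:core} for this $\gamma$. Whp the conclusion of that lemma holds for all $\binom m2$ graphs $G_i\wedge G_j$, and so do the conclusions of Lemma~\ref{lem:pair} and of Lemma~\ref{lem:cut} with $L=m^2K$. We work on this event.

Fix a node $v$. Let $U$ be the set of indices that can be reached from $1$ by steps $i\to j$ with $v\in C_{ij}$. If $U\ne[m]$, then at least $m^2K$ edges at $v$ cross $U$. By pigeonhole, $v$ has degree at least $K$ in $G_i\wedge G_j$ for some $i\in U$ and $j\notin U$. Then $v\in C_{ij}$, so $j\in U$, a contradiction.

Thus $U=[m]$, and Step~2 defines $\pihat_{1j}(v)$ for every $j$. Each $\muhat_{ij}$ is a restriction of the identity, so $\pihat_{1j}(v)=v$. \qed

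\subsection{Proof of Lemma~\ref{lem:cut}}\label{sec:cut}

Fix a cut $U$, and put $a=|U|$ and $x=1-s$. The pairs $\{u,v\}$ cross $U$ independently, with probabilities $p_{uv}(1-x^a)(1-x^{m-a})$. Since $\theta=(1-x)(1-x^{m-1})$ and $1\le a\le m-1$,
\[
(1-x^a)(1-x^{m-a})-\theta=(x-x^a)(1-x^{m-1-a})\ge0 .
\]
So the number $X_v$ of crossing edges at $v$ is a sum of independent indicators with mean at least $\theta d_v$. Fix $c$ with $1/(1+\alpha)<c<1$. By~\eqref{eq:tail}, the concavity of $y\mapsto y^c$, and~\eqref{eq:cond},
\[
\sum_v\PP(X_v\le L)\le(1-c)^{-L}\sum_ve^{-c\theta d_v}
\le(1-c)^{-L}\,n^{1-c}\Big(\sum_ve^{-\theta d_v}\Big)^{c}
=o\big(n^{1-c(1+\alpha)}\big)=o(1).
\]
There are fewer than $2^m$ cuts, so the lemma follows. \qed

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The counterpart of Lemma~\ref{lem:core} in~\cite{AH24} is stated under a stronger hypothesis. For $G_i\wedge G_j$, that hypothesis reads $\sum_ve^{-s^2d_v}=o(n^{-\alpha})$. This is the two-graph condition, and it does not follow from~\eqref{eq:cond} when $m\ge3$ and $s<1$. The issue does not arise here, because Lemma~\ref{lem:core} holds for every $\gamma>0$.
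\end{remark}

\begin{remark}\label{rem:one}
Suppose that~\eqref{eq:cond} holds only after the term of one node $v^*$ is removed. Lemma~\ref{lem:pair} is unaffected, since its proof uses~\eqref{eq:mindeg} for just one node, which we may take to be different from $v^*$. Deleting $v^*$ lowers each $d_v$ by at most $1$, so Lemmas~\ref{lem:core} and~\ref{lem:cut} apply to the graphs with $v^*$ deleted. Their cores are contained in the sets $C_{ij}$. Hence whp the algorithm matches all nodes other than $v^*$ correctly, and the last match is forced.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:er}}

Subsampling each observed graph again lowers $s$ to any smaller value we choose. Since $\theta$ is continuous in $s$ and vanishes at $s=0$, we may assume that $np\theta=(1+\eps)\log n$. Then
\[
\sum_ve^{-\theta d_v}=n^{1-(1+\eps)(1-1/n)}=o(n^{-\eps/2}),
\qquad
(sp)^2\le p^2\theta=\frac{(1+\eps)\,p\log n}{n}=o(n^{-1-\delta/2}).
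\]
Theorem~\ref{thm:main} applies with $\alpha=\eps/2$ and $\eta=\delta/4$. \qed

\section{Conclusion}

Transitive closure succeeds for three separate reasons. The upper bound on the density makes the union graph rigid, so no match is wrong. Logarithmic expected degrees place every node of large degree in the $k$-core. Condition~\eqref{eq:cond} gives every node many edges across every cut. The argument leaves two questions open.

\begin{itemize}
\item \textbf{The slack in the condition.} Can $o(n^{-\alpha})$ in~\eqref{eq:cond} be replaced by $o(1)$, perhaps for another estimator? The slack is what lets us ask for a large constant number of crossing edges at each node, where one might hope that a single edge is enough.
\item \textbf{Dense graphs.} Corollary~\ref{cor:er} does not cover $p=n^{-o(1)}$. Is the converse of~\cite{AH26} tight there as well, in particular for constant $p$?
\end{itemize}

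\end{document}
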